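\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{cite}

\title{Flat unitary bundles of arbitrary rank over a nonorientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\gau}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cov}{\tilde{\Sigma}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Coh}{\mathrm{Coh}}

\begin{document}

\maketitle

\begin{abstract}
We extend Baird's calculation of the Betti numbers of the moduli stack of flat $U(3)$-bundles over a nonorientable surface to every rank. The answer involves a bar complex for the cohomological Hall algebra of the orientation cover, and we put it in closed form in ranks four and five. We also determine exactly when equivariant formality holds. It fails in every rank greater than three unless the surface is $\R P^2$.
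\end{abstract}

\section{Introduction}

Let $\Sigma$ be a connected sum of $g+1$ projective planes, so that its orientation cover $\cov$ has genus $g$, and let $E\to\Sigma$ be a Hermitian bundle of rank $n$. Such bundles are classified by $n$ and $c_1(E)\in\Z/2\Z$. Write $\A$ for the space of unitary connections on $E$, $\A^\flat$ for the flat ones and $\gau$ for the gauge group. Let $X(E)\subset Hom(\pi_1(\Sigma),U(n))$ consist of the representations whose flat bundle is isomorphic to $E$. The Yang-Mills flow and holonomy give isomorphisms
\begin{equation}\label{three}
H^*_\gau(\A_{ss})\cong H^*_\gau(\A^\flat)\cong H^*_{U(n)}(X(E)),
\end{equation}
where $\A_{ss}\subset \A$ is the open semistable stratum \cite{hl1,anti}. Coefficients are rational throughout. Our subject is the Poincar\'e series of (\ref{three}) and its structure as a module over $H^*(BU(n))$.

For orientable surfaces, Atiyah-Bott \cite{ab} obtained the Poincar\'e series by showing that the Yang-Mills stratification is perfect. The nonorientable theory is due to Ho-Liu \cite{hl1,hl2} and Ho-Liu-Ramras \cite{hlr}. Here the whole space $\A$ has equivariant Poincar\'e series
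$$M_n:=\prod_{i=1}^n\frac{(1+t^{2i-1})^g}{1-t^{2i}},$$
and in low rank the stratification is \emph{antiperfect}:
\begin{equation}\label{antiperfect}
P_t^\gau(\A^\flat)=M_n+\sum_{\mu}t^{\lambda_\mu-1}P_t^\gau(\A_\mu),
\end{equation}
where $\A_\mu$ runs over the unstable strata and $\lambda_\mu$ is its codimension. This was proved in \cite{su2,hl2} for $n=2$. For $n=3$ it was conjectured by Ho-Liu and is the main theorem of Baird \cite{anti}, who also showed that (\ref{antiperfect}) is false for $n\geq4$. As far as we know, the series has not been computed in any case with $n\geq4$ and $g\geq1$.

We prove a replacement for (\ref{antiperfect}) which holds in all ranks. A conformal structure on $\Sigma$ makes $\cov$ a Riemann surface. Let $\Coh_v$ be the stack of coherent sheaves on $\cov$ of type $v=(\text{rank},\text{degree})$, and put $\cH_v=H^*(\Coh_v)$. Pulling back to the stack of extensions $0\to F\to D\to F'\to0$ and pushing forward defines the cohomological Hall product $*:\cH_v\otimes\cH_{v'}\to\cH_{v+v'}$ (see \cite{ss,lat,jl}). It raises degree by $-2\chi(v,v')$, where $\chi((r,d),(r',d'))=rd'-r'd+(1-g)rr'$. For $k,d\geq1$ consider the complex
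\begin{equation}\label{bar}
\bigoplus_{p\geq0}\ \bigoplus_{v_0,\dots,v_p}\cH_{v_0}\otimes\dots\otimes\cH_{v_p}
\end{equation}
with differential $a_0\otimes\dots\otimes a_p\mapsto\sum_i(-1)^ia_0\otimes\dots\otimes(a_i*a_{i+1})\otimes\dots\otimes a_p$. The inner sum is over nonzero types adding up to $(k,d)$, such that each partial sum $v_0+\dots+v_i$ has positive degree and $v_p$ has positive rank. A tensor of cohomological degree $j$ is placed in degree $j-2\sum_{a<b}\chi(v_a,v_b)-p$. Let $T_{k,d}$ denote the cohomology of (\ref{bar}).

\begin{thm}\label{thm1}
For all $n\geq1$, $g\geq0$ and either value of $c_1(E)$,
$$P_t^\gau(\A^\flat)=M_n+\sum_{1\leq k\leq n/2}\ \sum_{d\geq1}t^{\lambda_{k,d}-1}\,M_{n-2k}\,P_t(T_{k,d}),$$
where $\lambda_{k,d}=2(n-k)d+k(2n-3k)(g-1)$. When $2k=n$, the inner sum is restricted to $d\equiv c_1(E)+k(g+1)\pmod 2$.
\end{thm}

One has $P_t(T_{1,d})=(1+t)^{2g}/(1-t^2)$, so for $n\leq3$ this is (\ref{antiperfect}). In general each Betti number is given by a finite calculation in linear algebra (Remark \ref{effective}). We evaluate $T_{2,d}$ for all $g$ and $d$ in terms of the polynomials
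$$N_d=\sum_{j=0}^{g-d}\left[\binom{2g}{j}-\binom{2g}{j-2}\right]t^{3j}\prod_{i=1}^3\frac{1-t^{2(g-j-d+i)}}{1-t^{2i}},$$
which are zero for $d>g$. This yields closed formulas in the next two ranks. We do not have a closed formula for $n\geq6$.

\begin{thm}\label{thm2}
If $n=4$, choose $\epsilon\in\{1,2\}$ with $\epsilon\equiv c_1(E)\pmod2$. Then
\begin{align*}
P_t^\gau(\A^\flat)={}&M_4+\frac{t^{5g}(1+t)^{2g}M_2}{(1-t^2)(1-t^6)}
+\frac{t^{4g-6}(1+t)^{2g+1}}{1-t^2}\sum_{\substack{1\leq d\leq g\\ d\equiv\epsilon\ (2)}}t^{4d}N_d\\
&+\frac{t^{4g-6}(1+t)^{2g}}{(1-t^2)^2(1-t^4)}\left[\frac{t^{2g+2+2\epsilon}(1+t)^{2g}}{1-t^4}-\frac{t^{4\epsilon}(1+t^3)^{2g}}{1-t^8}\right].
\end{align*}
If $n=5$, then
\begin{align*}
P_t^\gau(\A^\flat)={}&M_5+\frac{t^{7g}(1+t)^{2g}M_3}{(1-t^2)(1-t^8)}
+\frac{t^{8g-10}(1+t)^{3g+1}}{(1-t^2)^2}\sum_{d=1}^gt^{6d}N_d\\
&+\frac{t^{8g-4}(1+t)^{3g}}{(1-t^2)^3(1-t^4)}\left[\frac{t^{2g}(1+t)^{2g}}{1-t^4}-\frac{(1+t^3)^{2g}}{1-t^6}\right].
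\end{align*}
\end{thm}

Baird \cite{thesis,anti} conjectured that $Hom(\pi_1(\Sigma),U(n))$ is equivariantly formal, that is, that (\ref{three}) is always free over $H^*(BU(n))$. He proved this for $n\leq2$ \cite{su2} and for $g=0$ \cite{klein}. In rank three he proved torsion-freeness in \cite{anti}, and freeness (stated for $SU(3)$) in \cite{gkm}. An early version of \cite{gkm} claimed a counterexample for $SU(5)$ over the Klein bottle on the basis of computer calculations, but that claim was withdrawn. The next theorem decides all cases of the conjecture for $U(n)$.

\begin{thm}\label{thm3}
The $H^*(BU(n))$-module $H^*_{U(n)}(X(E))$ is free if $g=0$, if $n\leq3$, or if $(n,g)=(4,1)$ and $E$ is trivial. In every other case it has nonzero torsion. In particular, $Hom(\pi_1(\Sigma),U(n))$ is equivariantly formal if and only if $n\leq3$ or $\Sigma=\R P^2$.
\end{thm}

The idea of the proofs is to attach to each connection the cone on its space of flags of destabilizing subsheaves. This cancels the contribution of the unstable connections, and the resulting space has a stratification indexed by $(k,d)$ which is \emph{perfect}. The construction is a geometric counterpart of the inversions of the Harder-Narasimhan recursion due to Zagier \cite{zag1}, Laumon-Rapoport \cite{lr} and Reineke \cite{rei}. To prove perfection we treat the case $n=2k$ directly, and then reduce to it by restricting to direct sums. This last step generalizes Baird's reduction of rank three to rank two \cite[\S6]{anti}.

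\section{Spaces over a stack}

\subsection{Stratifications}

Each stack we use is an increasing union of open substacks $[Q/K]$, with $Q$ a locally compact semialgebraic space and $K$ a real algebraic group. Sheaves and cohomology are understood equivariantly \cite{bl}. For a representable map $f:Y\to\M$, set
$$h^i(Y)=h^i(Y/\M):=\mathrm{Ext}^i(Rf_!\Q_Y,\Q_\M)=H^i(Y;f^!\Q).$$
These are the bivariant groups of Fulton-MacPherson \cite{fm}. For smooth $\M$ they are the Borel-Moore homology groups of $Y$, twisted by the orientation sheaf of $\M$ and graded by codimension in $\M$. We use the following standard properties.

\begin{enumerate}
\item[(a)] A closed subspace $Z\subset Y$ gives a long exact sequence of $H^*(\M)$-modules $h^i(Z)\to h^i(Y)\to h^i(Y-Z)\to h^{i+1}(Z)$. It is natural for base change along any map $\phi:\B\to\M$.
\item[(b)] If $f$ factors through a representable map $Y\to Y'$ whose fibres have $H_c^*=0$, then $h^*(Y)=0$. We then call $Y$ \emph{negligible}.
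\item[(c)] $h^i(\R_{>0}\times Y)=h^{i+1}(Y)$.
\item[(d)] Let $U\to\M$ be a representable map of smooth stacks whose virtual normal bundle is oriented of rank $\lambda$. For any $Y\to U$, product with the Thom class $[U]\in h^\lambda(U/\M)$ is an isomorphism $h^i(Y/U)\cong h^{i+\lambda}(Y/\M)$.
\end{enumerate}

Suppose $Y=\coprod_{d\geq1}Y_d$ with each $Y_{\leq d}$ open. Call this stratification \emph{perfect} if every map $h^*(Y_d)\to h^*(Y_{\leq d})$ is injective. The restrictions $h^*(Y_{\leq d})\to h^*(Y_{<d})$ are then onto, so $h^*(Y)=\varprojlim h^*(Y_{\leq d})$, and this is isomorphic to $\prod_dh^*(Y_d)$ as a graded vector space.

\begin{lem}\label{perfect}
(i) If each restriction $h^*(Y_{\geq d})\to h^*(Y_d)$ has a linear section, then the stratification is perfect, and the sections induce an isomorphism $\prod_dh^*(Y_d)\to h^*(Y)$.

(ii) If the pullback stratification under $\phi:\B\to\M$ is perfect and $\phi^*$ is injective on each $h^*(Y_d)$, then the stratification is perfect and $\phi^*$ is injective on $h^*(Y)$.
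\end{lem}

\begin{proof}
(i) By (a) and induction on $d$, the composite $\bigoplus_{e\leq d}h^*(Y_e)\to h^*(Y)\to h^*(Y_{\leq d})$ is onto. So all connecting maps vanish and these composites are isomorphisms. (ii) The composite $h^*(Y_d)\to h^*(\phi^*Y_d)\to h^*(\phi^*Y_{\leq d})$ is injective and factors through $h^*(Y_{\leq d})$. This gives perfection. The short exact sequences show inductively that $\phi^*$ is injective on each $h^*(Y_{\leq d})$, hence on the limit.
\end{proof}

\subsection{Weighted flags}

Let $V$ be a coherent sheaf on $\cov$, and let $P$ be a family of nonzero subsheaves forming a closed subset of a finite union of Quot schemes. Let $cP$ be the space of \emph{weighted flags}
$$w_1F_1+\dots+w_pF_p,\qquad p\geq0,\quad w_i\in\R_{>0},\quad F_1\subsetneq\dots\subsetneq F_p\text{ in }P.$$
The members of a flag have distinct types, so $cP$ is a closed subset of the product of the open cones on the Quot schemes. It is itself the open cone on the compact subspace $|P|$ where $\sum w_i=1$. The next lemma is a topological version of Quillen's contraction of a poset \cite{qui}.

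\begin{lem}\label{cone}
Suppose there is $G\in P$ such that $F\cap G\in P$ for all $F\in P$, or such that $F+G\in P$ for all $F\in P$. Then $H_c^*(cP)=0$.
\end{lem}

\begin{proof}
We must show that $|P|$ is acyclic. If $P$ has a largest or smallest element, then $|P|$ contracts to it linearly. In the first case of the lemma let $P_0=\{F\in P\mid F\subset G\}$. Let $W\subset|P_0|\times|P|$ be the closed set of pairs $(x,y)$ such that each member of $x$ is contained in each member of $y$. The fibre of $W$ over $y\in|P|$ comes from a family with a largest element, namely the intersection of $G$ with the smallest member of $y$. The fibre over $x\in|P_0|$ comes from a family with a smallest element, namely the largest member of $x$. The Vietoris-Begle theorem gives $H^*(|P|)\cong H^*(W)\cong H^*(|P_0|)=\Q$. For the second case, reverse all inclusions.
\end{proof}

Using relative Quot schemes, we can form $cP$ in families. For a family of vector bundles, consider the flags whose largest member has rank $k$, and let $D$ be the saturation of that member. The condition $\deg D\geq d$ is closed, and $D$ varies continuously on the locus $\deg D=d$. Both facts follow from the properness of the space of nested pairs of subsheaves of given types.

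\section{Flags over the orientable cover}

Let $\Bun_{k,d}\subset\Coh_{k,d}$ be the substack of vector bundles, where $k,d\geq1$. For a bundle $D$, let $D_+$ be the step of the Harder-Narasimhan filtration which collects the positive slopes. Call $D$ \emph{positive} if $D=D_+$. The positive bundles form an open substack of $\Bun_{k,d}$ of finite type. Subsheaves of $D/D_+$ have degree at most zero, so
\begin{equation}\label{plus}
\deg(F\cap D_+)\geq\deg F\quad\text{for all }F\subset D.
\end{equation}

Let $\bar\Y_{k,d}\to\Coh_{k,d}$ have fibre $cP(D)$ over $D$, where $P(D)$ consists of the subsheaves of positive degree and rank less than $k$. Let $\Y_{k,d}$ be its restriction to $\Bun_{k,d}$.

\begin{lem}\label{support}
$H_c^*(cP(D))=0$ unless $D$ is a positive vector bundle.
\end{lem}

\begin{proof}
If $D$ has torsion, apply the second case of Lemma \ref{cone} with $G$ the torsion subsheaf. If $D$ is a bundle which is not positive, then $D_+\in P(D)$ because $d>0$, and the first case applies by (\ref{plus}).
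\end{proof}

\subsection{The bar complex}

Heinloth \cite{hei} shows that $\cH_v$ is generated by the K\"unneth components of the Chern classes of the universal sheaf. In positive rank it is free on the components of positive degree, and $\cH_{(0,d)}=\mathrm{Sym}^d(H^*(\cov)[z])$ with $\deg z=2$. In particular the Hodge structure on $\cH_v$ is pure.

\begin{prop}\label{hall}
The complex (\ref{bar}) is finite dimensional in each degree and vanishes below degree $-2(k-1)d-k^2$. Its cohomology is
$$T_{k,d}\cong h^*(\Y_{k,d}/\Bun_{k,d}).$$
\end{prop}

\begin{proof}
Put $(r_i,d_i)=v_0+\dots+v_{i-1}$ for $0\leq i\leq p+1$. Then
$$c:=-\sum_{a<b}\chi(v_a,v_b)=\sum_{i=1}^pd_i(r_{i+1}-r_{i-1})-r_pd+(g-1)\sum_{i=1}^pr_i(r_{i+1}-r_i).$$
The numbers $d_1,\dots,d_p$ are positive and increase strictly while the rank is constant. So the first sum on the right is at least $\max(p,d_1,\dots,d_p)$. Also $r_p\leq k-1$, and the last sum is at most $k^2/2$. The summand indexed by $v_0,\dots,v_p$ begins in degree $2c-p$, and the first two claims follow.

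By Lemma \ref{support}, $h^*(\bar\Y_{k,d})$ is unchanged by restriction to any open substack containing the positive bundles. In particular it equals $h^*(\Y_{k,d})$. Filter $\bar\Y_{k,d}$ by the number $p$ of members of a flag. The strata are $\R_{>0}^p\times Fl_{v_0,\dots,v_p}$, where $Fl_{v_0,\dots,v_p}$ is the stack of filtered sheaves with subquotients of the indicated types. It is an iterated vector bundle stack over $\prod\Coh_{v_i}$, and it is proper of relative complex dimension $-c$ over $\Coh_{k,d}$. By (c) and (d), the $E_1$ page of the resulting spectral sequence is (\ref{bar}). The differential $d_1$ is the alternating sum of the Gysin maps which forget a member of the flag, and these are Hall products.

In any given range of degrees, $E_1$ is unchanged by restriction to a large enough open substack of finite type. There the filtration is finite, so the spectral sequence converges. It is the spectral sequence for the Borel-Moore homology of an augmented semisimplicial stack with proper algebraic face maps, so it respects mixed Hodge structures \cite{del}. Taking Tate twists into account, the part of $E_1$ with $p$ members and degree $i$ is pure of weight $i+p$. Since $d_r$ sends $(p,i)$ to $(p-r,i+1)$, it vanishes for $r\geq2$.
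\end{proof}

\begin{rmk}\label{effective}
The matrices of (\ref{bar}) can be found by localization; compare \cite[\S11]{lat}. Consider the family $D=L_1\oplus\dots\oplus L_r\oplus\cO_{x_1}\oplus\dots\oplus\cO_{x_s}$ over $\cov^s$, where the $L_i$ are fixed line bundles and a torus scales the summands. Up to terms coming from the $L_i$, the K\"unneth components of the Chern character restrict to the power sums in $H^*(\cov)[z]^{\otimes s}$. So these families detect all classes. The fixed subsheaves are $F=\bigoplus_{i\in I}L_i(-Z_i)\oplus\bigoplus_{j\in J}\cO_{x_j}$, with $Z_i$ effective of degree $n_i$, and \cite{gp} gives
$$(a*b)(D)=\sum_{I,J,(n_i)}\int_{\prod_{i\in I}\mathrm{Sym}^{n_i}\cov}\frac{a(F)\,b(D/F)}{Eul\big(RHom(F,D/F)^{\mathrm{moving}}\big)},$$
summed over those $F$ which have the type of $a$.
\end{rmk}

For $k=1$ the only flag is the empty one, so $T_{1,d}=H^*(\Bun_{1,d})$, with Poincar\'e series $(1+t)^{2g}/(1-t^2)$.

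\subsection{Rank 2}

Let $R=H^*(\Bun_{2,d})$. The empty flags form a closed copy of $\Bun_{2,d}$ in $\Y_{2,d}$, which gives a map $R\to T_{2,d}$.

\begin{prop}\label{ranktwo}
The image of $R\to T_{2,d}$ has Poincar\'e series $\frac{(1+t)^{2g}}{1-t^2}N_d$, and
$$P_t(T_{2,d})=\frac{(1+t)^{2g}}{t(1-t^2)}\left[\frac{t^{2(g+1-d)}(1+t)^{2g}-(1+t^3)^{2g}}{(1-t^2)(1-t^4)}+(1+t)N_d\right].$$
\end{prop}

For $d=1$ the image is the cohomology of the stack of stable bundles. Our calculation is modelled on the description of that ring in \cite{kn,zag2}. Related ideals appear in \cite{ht}.

\begin{proof}
\emph{Step 1: reduction to an ideal.} Let $\Y^\times\subset\Y_{2,d}$ be the space of nonempty flags, stratified by the degree $e\geq1$ of the saturation. Let $Q_e$ be the smooth stack of pairs $L\subset D$ with $L$ a subsheaf of type $(1,e)$, and let $Q_e^\circ$ be the open part where $L$ is a subbundle. The flags $wL$ form a closed subset $\R_{>0}\times Q_e$ of $\Y^\times_{\geq e}$. It meets $\Y^\times_e$ in $\R_{>0}\times Q_e^\circ$. The complement of the latter in $\Y^\times_e$ is negligible by Lemma \ref{cone}, since its fibre over $L\subset D$ is $cP-c\{L\}$ for a family $P$ with largest element $L$.

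The map $(L,\det D\otimes L^{-1}):Q_e\to\Bun_{1,e}\times\Bun_{1,d-e}$ restricts to a cohomology isomorphism on $Q_e^\circ$. So Lemma \ref{perfect}(i) applies. The virtual normal bundle of $Q_e\to\Bun_{2,d}$ has complex rank $2e-d+g-1$, and hence
$$P_t(h^*(\Y^\times))=\sum_{e\geq1}t^{2(2e-d+g-1)-1}\frac{(1+t)^{4g}}{(1-t^2)^2}=\frac{t^{2(g+1-d)-1}(1+t)^{4g}}{(1-t^2)^2(1-t^4)}.$$
Up to sign, the connecting map $h^{*-1}(\Y^\times)\to R$ is the sum of the Gysin maps of the $Q_e$. Its image is an ideal $I$, and (a) gives
\begin{equation}\label{les}
P_t(T_{2,d})=P_t(h^*(\Y^\times))-t^{-1}P_t(R)+(1+t^{-1})P_t(R/I).
\end{equation}

Let $\mathcal D$ be the universal bundle and $\mathcal L$ a normalized Poincar\'e bundle on $Pic_e\times\cov$. Over an open substack of finite type, represent $RHom(\mathcal L,\mathcal D)$ by a complex of vector bundles $W_0\to W_1$. The difference $W_1-W_0$ has rank $\nu=2e-d+2g-2$. Then $Q_e\subset\mathbb P(W_0)$ is the zero locus, of the expected dimension, of a section of $W_1(1)$. So $c_1(\cO(1))^j$ pushes forward to $c_{\nu+1+j}(W_1-W_0)$ on $Pic_e\times\Bun_{2,d}$. Therefore $I$ is generated by the classes
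\begin{equation}\label{gens}
\int_{Pic_e}f\,c_i(W_1-W_0),\qquad e\geq1,\quad i>\nu,\quad f\in H^*(Pic_e).
\end{equation}

\emph{Step 2: the Chern classes.} Let $s_1,\dots,s_{2g}$ be a symplectic basis of $H^1(\cov)$ and $\omega$ the class of a point. For odd variables $\xi_a$, define the symplectic form $\theta(\xi)$ by $(\sum\xi_as_a)^2=-2\theta(\xi)\omega$. Write
\begin{align*}
\tfrac14c_1(\mathcal D)^2-c_2(\mathcal D)&=\beta+2\textstyle\sum\psi_as_a+2\alpha\omega,\\
\tfrac12c_1(\mathcal D)-c_1(\mathcal L)&=u+\textstyle\sum\xi_as_a+(\tfrac d2-e)\omega,
\end{align*}
and put $\gamma=\theta(\psi)$. By \cite[\S2]{ab}, $R=H^*(\Bun_{1,d})\otimes R'$ with $R'=\Q[\alpha,\beta]\otimes\Lambda(\psi)$. In particular
$$P_t(R)=\frac{(1+t)^{2g}(1+t^3)^{2g}}{(1-t^2)^2(1-t^4)}.$$
Since $H^*(Pic_e)\otimes R=\Lambda(\xi)\otimes R$, we may take $f\in\Lambda(\xi)$ in (\ref{gens}). We may also set $u=0$, because twisting a class of rank $\nu$ by a formal line bundle preserves the ideal generated by its Chern classes of index greater than $\nu$.

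Adjoin an invertible square root $x$ of $\beta$. Then $\frac14c_1^2-c_2$ is the square of $y=x+\sum(\psi_a/x)s_a+\mu\omega$, where $\mu=\alpha/x+\gamma/x^3$, and the Chern roots of $\mathcal D$ are $\frac12c_1\pm y$. By Grothendieck-Riemann-Roch, the Chern series $c(z)=\sum c_iz^i$ of $W_1-W_0$ is
$$c(z)=\prod_\pm(1\pm xz)^{\nu/2\mp\mu}\exp\frac{z\,\theta(\xi\pm\psi/x)}{1\pm xz}
=\Delta^{g+e-1}\zeta(z)\exp\frac{2z\,\theta(\xi-z\psi)}{\Delta},$$
where $\Delta=1-\beta z^2$ and $\zeta(z)=\Delta^{-d/2}\big(\frac{1-xz}{1+xz}\big)^\mu\exp(2z\gamma/\beta)$. Differentiation gives $\Delta\zeta'=(d\beta z-2\alpha-2\gamma z^2)\zeta$. So the coefficients of $\zeta=\sum_{i\geq 0}\zeta_iz^i$ lie in $\Q[\alpha,\beta,\gamma]$ and satisfy
\begin{equation}\label{rec}
\zeta_0=1,\qquad(i+1)\zeta_{i+1}=-2\alpha\zeta_i+(i+d-1)\beta\zeta_{i-1}-2\gamma\zeta_{i-2}.
\end{equation}

\emph{Step 3: generators of $I$.} Raising $e$ by one multiplies $c(z)$ by $\Delta$ and raises $\nu$ by two. So only $e=1$ is needed in (\ref{gens}), and from now on $\nu=2g-d$. Differentiating the formula for $c(z)$ gives
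$$\Big(\Delta\partial_z+\nu\beta z+2\alpha-\frac1z\sum_a(\xi_a-z\psi_a)\partial_{\xi_a}\Big)c(z)=-2\theta(\xi)c(z).$$
The coefficient of $z^i$ reads
$$-2\theta(\xi)c_i=\Big(i+1-\sum\xi_a\partial_{\xi_a}\Big)c_{i+1}+\Big(2\alpha+\sum\psi_a\partial_{\xi_a}\Big)c_i+(\nu+1-i)\beta c_{i-1}.$$
When $i>\nu$, only indices greater than $\nu$ contribute to the right side. Integrating by parts, we see that $\int f\theta(\xi)c_i$ lies in the ideal generated by the $\int f'c_{i'}$ with $\deg f'\leq\deg f$ and $i'>\nu$. By induction and the Lefschetz decomposition, it suffices to take $f$ in the primitive subspaces $\Lambda_0^j$, $0\leq j\leq g$.

Derivatives of a primitive element are primitive, and a primitive element of positive degree pairs to zero with every power of $\theta$. So for $f\in\Lambda_0^j$ we have
$$\int f(\xi)\exp(\kappa\theta(\xi-z\psi))=\int f(\xi+z\psi)\exp(\kappa\theta(\xi))=\pm\kappa^gz^jf(\psi).$$
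Taking $\kappa=2z/\Delta$ gives $\int f\,c(z)=\pm2^gz^{g+j}f(\psi)\zeta(z)$. Thus $I$ is generated by the classes $f(\psi)\zeta_i$ with $f\in\Lambda_0^j$ and $i>g-j-d$.

\emph{Step 4: the quotient.} Let $J_r\subset\Q[\alpha,\beta,\gamma]$ be generated by the $\zeta_i$ with $i\geq r$. It is the unit ideal for $r\leq0$. By (\ref{rec}) we have $\gamma J_r\subset J_{r+1}\subset J_r$, and for $r\geq1$ the ideal $J_r=(\zeta_r,\zeta_{r+1},\zeta_{r+2})$ contains $\gamma^r$. At a zero of $J_r$ we therefore have $\gamma=0$. Then $\beta=0$, since otherwise descending induction in (\ref{rec}) would give $\zeta_0=0$, and $\alpha=0$ for the same reason. So the three generators form a regular sequence, and the quotient by $J_r$ has Poincar\'e series $\prod_{i=1}^3(1-t^{2(r+i-1)})/(1-t^{2i})$.

Now $R'=\bigoplus_j\Lambda_0^j\otimes\Q[\alpha,\beta,\gamma]/(\gamma^{g-j+1})$, and $\gamma^{g-j+1}\in J_{g-j-d+1}$. The subspace $\bigoplus_j\Lambda_0^j\cdot J_{g-j-d+1}$ is an ideal of $R'$, because $\psi_a\Lambda_0^j\subset\Lambda_0^{j+1}+\gamma\Lambda_0^{j-1}$. By Step 3, its tensor product with $H^*(\Bun_{1,d})$ is $I$. Hence $P_t(R/I)=(1+t)^{2g}N_d/(1-t^2)$, and (\ref{les}) finishes the proof.
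\end{proof}

\section{Flags over a nonorientable surface}

\subsection{Isotropic subbundles}

We first restate part of \cite{hl1,hl2,hlr} in terms of stacks. Let $\tau$ be the antiholomorphic deck transformation of $\pi:\cov\to\Sigma$, and put $V^\dagger=\overline{\tau^*V}^{\vee}$ for a holomorphic bundle $V$. Let $\M_n$ be the stack of rank $n$ holomorphic bundles $V$ on $\cov$ with a self-adjoint isomorphism $V\cong V^\dagger$, which we view as a Hermitian pairing between $V_x$ and $V_{\tau x}$.

The bundle $\pi^*E$ has a smooth pairing of this kind, and $\A$ is the space of compatible holomorphic structures. The group of smooth automorphisms of the pairing retracts onto $\gau$ by polar decomposition. So for $n\geq1$ the stack $\M_n$ has two components $\M(E)$, of homotopy type $B\gau$, and the semistable locus of $\M(E)$ has cohomology (\ref{three}). The stack $\M_0$ is a point. To present an open part of $\M_n$ as a quotient $[Q/K]$, bound the Harder-Narasimhan type and trivialize $V$ to high order at a point $x$. The resulting manifold $Q$ is the real locus of the smooth moduli space of bundles with level structure at $x$ and $\tau x$.

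\begin{lem}[cf.\ \cite{su2}]\label{split}
$H^*(\M(E))$ is a free $H^*(BU(n))$-module with Poincar\'e series $M_n$. The direct sum map $\sigma:\M_1^n\to\M_n$ is injective on cohomology.
\end{lem}

\begin{proof}
The space $B\gau$ is a component of $Map(\Sigma,BU(n))$. By Thom's theorem, as in \cite[\S2]{ab}, its cohomology is free on the K\"unneth components of $ch_1,\dots,ch_n$ along $H^0(\Sigma)=\Q$ and $H^1(\Sigma)=\Q^g$. Every $E$ is a sum of line bundles. On the corresponding component of $\M_1^n$, with cohomology $\Q[x_i]\otimes\Lambda(\xi_{i,a})$, the generators become nonzero multiples of $\sum_ix_i^r$ and $\sum_ix_i^{r-1}\xi_{i,a}$, where $1\leq r\leq n$. These are algebraically independent because the Vandermonde determinant is nonzero.
\end{proof}

For $1\leq k\leq n/2$ and $d\geq1$, let $U_{k,d}\to\M_n$ be the stack of pairs $D\subset V$, where $D$ is an isotropic subbundle of type $(k,d)$. The filtration $D\subset D^\perp\subset V$ has subquotients $D$, $V_0$ and $D^\dagger$, with $V_0\in\M_{n-2k}$. Smoothly $E\cong E_0\oplus\pi_*D$, so that
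\begin{equation}\label{parity}
c_1(E)\equiv c_1(E_0)+d+k(g+1)\pmod2.
\end{equation}
The map $(D,V_0):U_{k,d}\to\Bun_{k,d}\times\M_{n-2k}$ is a fibration with contractible fibres. Indeed, as in \cite[\S7]{ab}, the compatible holomorphic structures with given subquotients form an affine space, and the automorphisms inducing the identity on the subquotients form a contractible group.

In particular $U_{k,d}$ is smooth. Deformations of the filtration are governed by $Hom(D,V_0)$, $Hom(V_0,D^\dagger)$ and $Hom(D,D^\dagger)$, and the involution exchanges the first two. So the virtual normal bundle of $U_{k,d}\to\M_n$ is
\begin{equation}\label{normal}
-RHom(D,V_0)-RHom(D,D^\dagger)^\tau.
\end{equation}
By Riemann-Roch its real rank is $2(n-2k)(d+k(g-1))+2kd+k^2(g-1)=\lambda_{k,d}$.

\begin{lem}
The virtual bundle (\ref{normal}) is orientable.
\end{lem}

\begin{proof}
The first term is complex, and the second is pulled back from $\Bun_{k,d}$. For $k=1$ the second is the equivariant normal bundle of a Yang-Mills stratum in rank two, which is orientable for every $\Sigma$ by \cite[Theorem 1]{hlr}. In general, $L\mapsto L\oplus\cO^{k-1}$ induces an isomorphism $\pi_1(\Bun_{1,d})\cong\pi_1(\Bun_{k,d})$, both groups being $H^1(\cov;\Z)$. The second term pulls back to the sum of the corresponding term for $L$, a complex class and a trivial class. So its first Stiefel-Whitney class vanishes.
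\end{proof}

\subsection{The space of destabilizing flags}

Let $\cS\to\M_n$ have fibre $cP$ over $V$, where $P$ is the family of all isotropic subsheaves of $V$ of positive degree.

\begin{lem}\label{semistable}
$h^*(\cS/\M_n)$ is the cohomology of the semistable locus of $\M_n$.
\end{lem}

\begin{proof}
If $V$ is semistable then $P$ is empty, since $\deg V=0$. So $\cS\to\M_n$ is an isomorphism over the semistable locus. If $V$ is unstable then $V_+\in P$, because $Hom(V_+,V_+^\dagger)=0$ by comparison of slopes. By (\ref{plus}) and Lemma \ref{cone}, the part of $\cS$ over the unstable locus is negligible.
\end{proof}

Let $\cS_0\cong\M_n$ consist of the empty flags, and let $\cS_k$ consist of the flags whose largest member has rank $k$. The unions $\cS_{\leq k}$ are closed. Stratify $\cS_k=\coprod_{d\geq1}\cS_{k,d}$ by the degree of the saturation $D$ of the largest member. Saturation defines a map $\cS_{k,d}\to U_{k,d}$.

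\begin{lem}\label{strata}
There is an isomorphism
$$h^{*+\lambda_{k,d}-1}(\cS_{k,d})\cong T_{k,d}\otimes H^*(\M_{n-2k}).$$
The fibre of $\cS_{k,d}$ over $D\subset V$ has $H_c^*=0$ unless $D$ is positive.
\end{lem}

\begin{proof}
The flags whose only member of rank $k$ is $D$ form a closed subspace
\begin{equation}\label{core}
\R_{>0}\times(\Y_{k,d}\times_{\Bun_{k,d}}U_{k,d})\subset\cS_{k,d}.
\end{equation}
The fibre of its complement over $D\subset V$ is $cP_1-cP_2$, where $P_1$ consists of all subsheaves of $D$ of positive degree and $P_2=P(D)\cup\{D\}$. Both families have $D$ as largest element, so this fibre has $H_c^*=0$. The second claim now follows from Lemma \ref{support}. Since $U_{k,d}\to\Bun_{k,d}\times\M_{n-2k}$ has contractible fibres, Proposition \ref{hall} and the K\"unneth formula give
$$h^*(\Y_{k,d}\times_{\Bun_{k,d}}U_{k,d}/U_{k,d})\cong T_{k,d}\otimes H^*(\M_{n-2k}).$$
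The first claim follows by (c) and (d).
\end{proof}

\section{Perfection}

\begin{lem}\label{lagrangian}
If $n=2k$, the stratification $\cS_k=\coprod_d\cS_{k,d}$ is perfect.
\end{lem}

\begin{proof}
Let $\bar U$ be the closure of $U=U_{k,d}$ in the space of all pairs $F\subset V$ with $F$ a subsheaf of type $(k,d)$. We first show that $\bar U-U$ has real codimension at least two in $\bar U$.

Let $F\subset V$ be a limit of points $F_i\subset V_i$ of $U$, and let $D$ be the saturation of $F$. Suppose $F$ is a subbundle near $\tau x$. Then near $x$ the subbundles $F_i^\perp$ converge to the subbundle $D$. The maps $F_i\to F_i^\perp$ are isomorphisms since $n=2k$. Their determinants are nowhere vanishing holomorphic functions near $x$, and they converge to the determinant of $F\to D$, which is not identically zero. By Hurwitz's theorem it does not vanish at $x$. So the support of $D/F$ is $\tau$-invariant.

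If $D/F$ has length $l>0$, it follows that $F$ is obtained from $D$ by $l$ elementary modifications at points $x_1,\dots,x_l$ with $x_2=\tau x_1$. Such sequences of modifications form a family of real dimension $2kl-2$. On the other hand $D\subset V$ varies in $U_{k,d+l}$, and $\lambda_{k,d+l}=\lambda_{k,d}+2kl$. This proves the codimension bound.

Consequently $h^{\lambda_{k,d}+1}(\bar U-U)=0$, and the Thom class $[U]$ extends to a class $[\bar U]\in h^{\lambda_{k,d}}(\bar U)$. Subsheaves of a bundle on a curve are locally free, so $U\to\Bun_{k,d}$ extends to $\bar U$. The flags with exactly one member of rank $k$, that member lying in $\bar U$, form a closed subspace
$$\R_{>0}\times(\Y_{k,d}\times_{\Bun_{k,d}}\bar U)\subset\cS_{k,\geq d},$$
and it meets $\cS_{k,d}$ in (\ref{core}). Given a class in $T_{k,d}=h^*(\Y_{k,d}/\Bun_{k,d})$, pull it back to $\bar U$, multiply by $[\bar U]$ and push forward to $\cS_{k,\geq d}$. This defines a section of $h^*(\cS_{k,\geq d})\to h^*(\cS_{k,d})$, so Lemma \ref{perfect}(i) applies.
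\end{proof}

Now let $n$ be arbitrary. For $0\leq k\leq n/2$, put $m=n-2k$ and consider the direct sum map
$$\phi_k:\M_{2k}\times\M_1^m\to\M_n,\qquad(V',L_1,\dots,L_m)\mapsto V'\oplus L_1\oplus\dots\oplus L_m.$$

\begin{lem}\label{compare}
(i) $h^*(\phi_k^*\cS_j)=0$ for $j>k$.

(ii) The map $\phi_k^*$ is injective on $h^*(\cS_k)$. For $k\geq1$, the stratification of $\cS_k$ is perfect.
\end{lem}

\begin{proof}
The $L_i$ have degree zero, so $Hom(D,L_i)=0$ for positive $D$. Thus a positive isotropic subbundle of $V'\oplus L_1\oplus\dots\oplus L_m$ lies in $V'$, and has rank at most $k$. With Lemma \ref{strata} this proves (i).

For $k=0$, part (ii) is Lemma \ref{split}. Let $k\geq1$, and use primes for spaces over $\M_{2k}$. The closed inclusion $\cS_k'\times\M_1^m\subset\phi_k^*\cS_k$ respects the strata. By the previous paragraph its complement in each stratum is negligible. So the stratification of $\phi_k^*\cS_k$ is perfect, by Lemma \ref{lagrangian}. By Lemma \ref{perfect}(ii), it remains to show that $\phi_k^*$ is injective on each $h^*(\cS_{k,d})$.

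By Lemma \ref{strata} we may restrict to the open set $U^+\subset U_{k,d}$ where $D$ is positive. Its pullback under $\phi_k$ is $(U')^+\times\M_1^m$. Along this locus (\ref{normal}) is the vector bundle
$$\bigoplus_{i=1}^mH^1(\cov;Hom(D,L_i))\ \oplus\ H^1(\cov;Hom(D,D^\dagger))^\tau,$$
and the last summand is the normal bundle of $(U')^+\to\M_{2k}$. So the intersection is clean, with excess bundle $W=\bigoplus_iH^1(\cov;Hom(D,L_i))$. By the excess intersection formula, $\phi_k^*$ is identified up to sign with
$$T_{k,d}\otimes H^*(\M_m)\xrightarrow{1\otimes\sigma^*}T_{k,d}\otimes H^*(\M_1^m)\xrightarrow{Eul(W)}T_{k,d}\otimes H^*(\M_1^m).$$
The first map is injective by Lemma \ref{split}. The middle term consists of polynomials in the degree two generators $x_1,\dots,x_m$ of the factors $\M_1$. The scalar automorphisms of $L_i$ act with weight one on the $i$th summand of $W$, so the Euler class of that summand is a monic polynomial in $x_i$. Hence the second map is injective too.
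\end{proof}

\begin{prop}\label{short}
For each $k\geq1$ there is an exact sequence of $H^*(\M_n)$-modules
$$0\to h^*(\cS_{<k})\to h^*(\cS_{\leq k})\to h^*(\cS_k)\to0.$$
\end{prop}

\begin{proof}
It suffices to show that $h^*(\cS_{\leq k})\to h^*(\cS)$ is injective for all $k\geq0$. We use induction on $k$. Let $y$ lie in the kernel. By Lemma \ref{compare}(i), $h^*(\phi_k^*\cS_{\leq k})\to h^*(\phi_k^*\cS)$ is an isomorphism, so $\phi_k^*y=0$. By Lemma \ref{compare}(ii), $y$ restricts to zero in $h^*(\cS_k)$. So $y$ comes from $h^*(\cS_{<k})$, and it vanishes by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lemmas \ref{semistable}, \ref{strata} and \ref{compare} and Proposition \ref{short} show that the cohomology of the semistable locus is additively the direct sum of $H^*(\M_n)$ and the spaces $T_{k,d}\otimes H^*(\M_{n-2k})$, shifted up by $\lambda_{k,d}-1$. By the degree bound in Proposition \ref{hall}, only finitely many $d$ contribute in each degree. Now restrict to the component $\M(E)$. If $2k<n$, then for each $d$ equation (\ref{parity}) selects one component of $\M_{n-2k}$, and this has Poincar\'e series $M_{n-2k}$. If $2k=n$, it imposes the stated congruence on $d$.
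\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $\lambda_{1,d}-1=(2n-3)g+(2n-2)(d-1)$, the terms with $k=1$ add up to
$$\frac{t^{(2n-3)g}(1+t)^{2g}M_{n-2}}{(1-t^2)(1-t^{2n-2})}.$$
We have $\lambda_{2,d}=4d+4g-4$ for $n=4$, where $d=\epsilon,\epsilon+2,\dots$, and $\lambda_{2,d}=6d+8g-8$ for $n=5$. Substituting Proposition \ref{ranktwo} and summing the geometric series gives the remaining terms.
\end{proof}

\section{Module structure}

Put $A=H^*(BU(n))=\Q[c_1,\dots,c_n]$. It acts on (\ref{three}) through the Chern classes of the fibre at a base point. This module is finitely generated because $X(E)$ is a compact real algebraic set.

\subsection{Torsion in rank 4}

\begin{prop}\label{torsion}
Let $n=4$, and let $\epsilon$ be as in Theorem \ref{thm2}. If $g\geq\epsilon$, then $H^*_{U(4)}(X(E))$ has a submodule of Krull dimension one.
\end{prop}

\begin{proof}
We work over $\M(E)$. Proposition \ref{short} gives an exact sequence
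\begin{equation}\label{ext}
0\to h^*(\cS_{\leq1})\to H^*_{U(4)}(X(E))\to h^*(\cS_2)\to0.
\end{equation}
Let $\cS_2^\circ\subset\cS_2$ be the closed set of flags with no member of rank one, and let $K\subset h^*(\cS_2)$ be the image of $h^*(\cS_2^\circ)$. It is an $A$-submodule. The proofs of the isomorphism in Lemma \ref{strata} and of Lemma \ref{lagrangian} apply to $\cS_2^\circ$, with $\Y_{2,d}$ replaced by its closed subspace $\Bun_{2,d}$. In both cases the sections are given by the same classes $[\bar U]$. So $h^*(\cS_2^\circ)\to h^*(\cS_2)$ is additively the product, over $d\equiv\epsilon\pmod2$, of the shifted maps $H^*(\Bun_{2,d})\to T_{2,d}$. By Proposition \ref{ranktwo},
$$P_t(K)=\frac{(1+t)^{2g}}{1-t^2}\sum_{\substack{1\leq d\leq g\\ d\equiv\epsilon\ (2)}}t^{\lambda_{2,d}-1}N_d.$$
For $g\geq\epsilon$ this has a simple pole at $t=1$, so $K$ has Krull dimension one. We must show that (\ref{ext}) splits over $K$.

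We claim that $h^*(\cS_{\leq1})$ is free over $A'=\Q[c_1,c_2,c_3]$. It has a filtration, finite in each degree, whose quotients are $H^*(\M(E))$ and shifts of the modules $H^*(\Bun_{1,d}\times\M(E_0))$ with $E_0$ of rank two. The first is free over $A$. The others are free over $\Q[x,c_1',c_2']=H^*(BU(1)\times BU(2))$, and $A$ acts by
$$1+c_1z+\dots+c_4z^4=(1+xz)^2(1+c_1'z+c_2'z^2).$$
A polynomial $1+c_4z^4$ has no repeated root. So $c_1=c_2=c_3=0$ forces $x=0$, and then $c_1'=c_2'=0$. Thus $\Q[x,c_1',c_2']$ is finite, and therefore free, over $A'$. This proves the claim.

The ideal $\mathrm{Ann}(K)\cap A'$ has height at least two, so it contains a regular sequence of length two in $A'$. By the claim, this sequence is regular on $h^*(\cS_{\leq1})$. Rees's theorem \cite[\S1.2]{bh} gives $\mathrm{Ext}^1_A(K,h^*(\cS_{\leq1}))=0$, as required.
\end{proof}

\subsection{The Klein bottle}

\begin{prop}\label{kleinfree}
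If $n=4$, $g=1$ and $E$ is trivial, then $H^*_{U(4)}(X(E))$ is free over $A$.
\end{prop}

\begin{proof}
Here $X(E)=\{(a,b)\in U(4)^2\mid aba^{-1}=b^{-1},\ \det b=1\}$. The eigenvalues of $b$ are $e^{\pm i\vartheta_1},e^{\pm i\vartheta_2}$, with $(\vartheta_1,\vartheta_2)$ in the triangle $0\leq\vartheta_1\leq\vartheta_2\leq\pi$. Put $\Omega_j=H^*_{U(j)}(U(j))$, which has Poincar\'e series $M_j$. The equivariant cohomology of the fibre over a point of the triangle is a tensor product. It has a factor $\Omega_j$ for each eigenvalue $\pm1$ of multiplicity $j$, and for each conjugate pair of nonreal eigenvalues of multiplicity $j$.

Filter $X(E)$ by the number $r$ of angles lying in $(0,\pi)$. Apart from a degree shift by $r$, the columns $E_1^r$ of the spectral sequence are
$$E_1^0=\Omega_4^{\oplus2}\oplus(\Omega_2\otimes\Omega_2),\qquad E_1^1=(\Omega_2\otimes\Omega_1)^{\oplus2},\qquad E_1^2=(\Omega_1\otimes\Omega_1)/\Omega_2.$$
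The last of these combines the interior of the triangle with the open edge $\vartheta_1=\vartheta_2$, and $\Omega_2$ is embedded as the symmetric tensors. The columns are free over $A$, $H^*(BU(2)\times BU(1))$ and $H^*(BU(2))$ respectively, and they are finite over $A$. So $E_1^r$ has depth $4-r$.

When an angle tends to $0$, the specialization map $\Omega_2\to\Omega_1$ is induced by $u\mapsto\left(\begin{smallmatrix}0&u\\1&0\end{smallmatrix}\right)$ and the inclusion of the scalars $U(1)\subset U(2)$. It is onto, as one sees from $c_1$ and the determinant. So $E_1^1\to E_1^2$ is onto, the spectral sequence collapses at $E_2$, and
$$P_t^{U(4)}(X(E))=\big(2M_4+M_2^2-2M_1M_2+M_1^2-M_2\big)+(1+t)P_t(E_2^1).$$
On expansion, both the first bracket and the formula of Theorem \ref{thm2} equal $M_4+(1+t)t^5q(t)/\prod_{i=1}^4(1-t^{2i})$, where
$$q(t)=1+2t+4t^2+6t^3+5t^4+6t^5+8t^6+8t^7+5t^8+3t^9+5t^{10}+3t^{11}.$$
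Hence $E_2^1=0$, and the sequence $0\to H^*_{U(4)}(X(E))\to E_1^0\to E_1^1\to E_1^2\to0$ is exact. Two applications of the depth lemma \cite[\S1.2]{bh} show that the first term has depth four, so it is free.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

If $g=0$, then $X(E)$ is a union of Grassmannians and the module is free \cite{klein}. The case $n\leq2$ is in \cite{su2}. For trivial $E$ of any rank, scalar multiplication gives a finite Galois cover
\begin{equation}\label{cover}
Hom(\pi_1(\Sigma),SU(n))\times(S^1)^g\to X(E),
\end{equation}
where $(S^1)^g$ is the identity component of $Hom(\pi_1(\Sigma),U(1))$. For $n=3$ the left side is equivariantly formal by \cite[Theorem 1.2]{gkm}. So $H^*_{U(3)}(X(E))$ is a graded summand of a free module, and is free. Tensoring with a topologically nontrivial flat line bundle gives the same result for the other bundle of rank three. Propositions \ref{torsion} and \ref{kleinfree} settle rank four.

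Finally let $n\geq5$ and $g\geq1$. Let $\T\subset U(n)$ be the diagonal torus, and let $Z\subset\T$ be the centre of $U(4)\times U(1)^{n-4}$. Write $E=E_4\oplus L_1\oplus\dots\oplus L_{n-4}$, with $E_4$ the nontrivial bundle of rank four. Then $X(E_4)\times\prod X(L_i)$ is open and closed in the fixed set $X(E)^Z$. Passing from a unitary group to its maximal torus is a finite free extension of scalars, so it does not affect the presence of torsion. By Proposition \ref{torsion}, the module
$$H^*_\T(X(E)^Z)\cong H^*_{\T/Z}(X(E)^Z)\otimes H^*(BZ)$$
has torsion, and so it contains a nonzero homogeneous torsion element $y\otimes1$. The annihilator of this element lies in the prime $\mathfrak p=\ker(H^*(B\T)\to H^*(BZ))$, so the element survives localization at $\mathfrak p$. By the Borel localization theorem, $H^*_\T(X(E))_{\mathfrak p}\cong H^*_\T(X(E)^Z)_{\mathfrak p}$. Therefore $H^*_\T(X(E))$ has torsion, and so does $H^*_{U(n)}(X(E))$. \qed

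\begin{rmk}
By (\ref{cover}), equivariant formality also fails for $Hom(\pi_1(\Sigma),SU(n))$ whenever $n\geq4$, $g\geq1$ and $(n,g)\neq(4,1)$. In particular, the statement about $SU(5)$ which was withdrawn from \cite{gkm} is true.
\end{rmk}

\end{document}
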